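\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mloc}{\mathcal{M}^{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eLS}{\varepsilon_{\mathrm{LS}}}
\newcommand{\eSG}{\varepsilon_{\mathrm{SG}}}
\newcommand{\SG}{\mathrm{SG}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{argmax}
\allowdisplaybreaks

\begin{document}

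\begin{center}
{\LARGE Sharp results on the optimality of the LSE in the sequence model with convex constraint}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the least squares estimator (LSE) of a mean $\mu$ in a closed convex set $K\subset\RR^n$ from the observation $Y=\mu+\xi$. For $\xi\sim\cN(0,\sigma^2\II_n)$, we show that its worst case risk is determined by the local Gaussian width at a single radius, with leading constant one whenever the LSE is suboptimal. We prove that this risk is at most $\sigma\sqrt{2nR^*}$, where $R^*$ is the minimax risk. The constant $\sqrt2$ is optimal and replaces a factor $\log^3n$. We then characterize the worst case risk over all sub-Gaussian noise distributions, and over heavy-tailed classes, by an inclusion between Minkowski sums. Finally, we find the best risk that can be guaranteed with $Q$ projections onto $K$. No algorithm improves on the order of the guarantee for the LSE with fewer than $\exp(\sqrt{nR^*}/\sigma)$ projections. The last two results answer questions of Prasadan and Neykov, the second in the oracle model.
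\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose we observe $Y=\mu+\xi$, where $\mu$ lies in a known closed convex set $K\subset\RR^n$ and $\xi$ is centered noise. Unless we say otherwise, $\xi\sim\cN(0,\sigma^2\II_n)$. The least squares estimator (LSE) is the Euclidean projection $\hat\mu=\Pi_KY$. We want to compare its worst case risk with the minimax risk,
\[
\eLS^2:=\sup_{\mu\in K}\EE\|\hat\mu-\mu\|^2,\qquad R^*:=\inf_{\tilde\mu}\sup_{\mu\in K}\EE\|\tilde\mu(Y)-\mu\|^2 .
\]
The LSE is called minimax optimal, along a family of pairs $(K,\sigma)$, if $\eLS^2/R^*$ stays bounded.

\citet{PN} showed that this happens exactly when the local Gaussian width at radius $\eps$ is an $O(\eps/\sigma)$-Lipschitz function of its center for all $\eps\gtrsim\sqrt{R^*}$. They also proved that $\eLS^2\lesssim\log^3(n)\,\sigma\sqrt{nR^*}$. They asked for an extension to sub-Gaussian noise, and for a tractable general replacement for the LSE. We obtain four results.
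\begin{enumerate}
\item One radius suffices. The LSE concentrates around a proximal step on the local width at the minimax radius. This gives $\eLS$ with leading constant one whenever the LSE is suboptimal (Theorem \ref{thm:prox}, Corollary \ref{cor:prox}).
\item We have $\eLS^2\le\sigma\sqrt{2nR^*}$, and $\sqrt2$ is the best constant (Theorem \ref{thm:sharp}).
\item Over sub-Gaussian noise, the worst case error at $\mu$ is, up to constants, the least $r$ for which
\[
K\cap B(\mu,2r)\subseteq K\cap B(\mu,r)+T\quad\text{for some set $T$ of Gaussian width at most }r^2/\sigma .
\]
An analogous statement holds for heavy tails (Theorem \ref{thm:class}). The resulting optimality criterion is strictly stronger than the Gaussian one.
\item If $K$ is accessed through $Q$ projections and $R^*\le k\sigma^2$, the best possible guarantee is of order $nk\sigma^2/\min\{n,\sqrt{nk}+\log Q\}$ (Theorem \ref{thm:oracle}). In this model the LSE has no efficient general replacement.
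\end{enumerate}

\subsection{Related Literature}

\citet{Cha} located the error of the LSE at a fixed $\mu$ by maximizing a penalized local width over all radii. \citet{Ney} expressed $R^*$ through local entropy. Sets on which the LSE is suboptimal appear in \citet{Zha}, \citet{Cha}, \citet{PN} and \citet{AJPU}. \citet{KPR} proved that the variance of the LSE is always $O(R^*)$. Theorem \ref{thm:prox} uses a covering argument in the spirit of theirs and identifies the bias.

More recently, \citet{PZ} related Gaussian widths to projections and minimax rates across noise levels. \citet{Pat} extended Chatterjee's estimates to a fixed noise law under which convex Lipschitz functions have bounded variance. \citet{Sha} found explicit pointwise rates for several families of sets, also under a Poincar\'e inequality. These two-sided estimates rest on concentration, which a general sub-Gaussian vector lacks. We use a duality argument with conditional expectations of the noise instead. The link between sub-Gaussian vectors and the convex order is the subject of \citet{vH}.

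Polynomial time, nearly minimax estimators are known for certain type-2 bodies and for symmetric norm balls \citep{Ney25,Ney26}. Our lower bound for general sets hides a spike in a ball, a classical device for the oracle complexity of approximating a diameter \citep{BGK}. Here the algorithm also sees data that point toward the spike, and this produces the term $\sqrt{nk}$.

\subsection{Notation and Definitions}

The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants. We assume that $K$ has diameter $d\in(0,\infty]$. We write $B(\mu,r)$ for the closed Euclidean ball, $K_\mu(r)=K\cap B(\mu,r)$, and $g$ for a standard Gaussian vector. A bounded set $T$ has support function $h_T(y)=\sup_{x\in T}\langle y,x\rangle$ and Gaussian width $w(T)=\EE h_T(g)$. The local width is $w_\mu(r)=w(K_\mu(r))$. By convexity, for $\alpha\in[0,1]$,
\begin{equation}\label{eq:conv}
\alpha K_\mu(r)+(1-\alpha)K_{\nu}(r')\subseteq K_{\alpha\mu+(1-\alpha)\nu}(\alpha r+(1-\alpha)r').
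\end{equation}
All our statements are invariant under rescaling, so we take $\sigma=1$ in proofs and examples.

\begin{definition}[Local Entropy]
A $\rho$-packing is a set whose points are more than $\rho$ apart. Fix a sufficiently large absolute constant $c^*\ge2$, and let $\Mloc(\eps)$ be the largest size of an $(\eps/c^*)$-packing of a set $K_\mu(\eps)$ with $\mu\in K$. Put
\[
\eps^*=\sup\{\eps:\eps^2/\sigma^2\le\log\Mloc(\eps)\}\in(0,\infty).
\]
\end{definition}

We use two facts from \citet{Ney}, in the form recalled in \citet[Section 1.2]{PN}: $\Mloc$ is non-increasing, and $R^*\asymp\eps^{*2}$. The first yields the following lemma.

\begin{lemma}[Covering]\label{lem:cover}
If $\mu\in K$ and $R\ge s\ge\eps^*$, then $K_\mu(R)$ is covered by at most $\exp\{(\eps^*/\sigma)^2\lceil\log_2(R/s)\rceil\}$ balls of radius $s$ centered in $K$. Moreover, either $d\le\eps^*$ or $\eps^{*2}\ge\sigma^2\log2$.
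\end{lemma}

\subsection{Organization}

Section \ref{sec:main} presents the four results in the order listed. Section \ref{sec:ex} gives examples that establish sharpness and separate Gaussian from sub-Gaussian noise. Appendix \ref{app:alg} describes and analyzes the algorithm behind Theorem \ref{thm:oracle}. The other appendices contain the remaining proofs.

\section{Main Results}\label{sec:main}

\subsection{Characterization of the worst case rate by a single radius}

Our first result needs only that $\xi$ is centered and that
\begin{equation}\label{eq:cc}
\PP(|f(\xi)-\EE f(\xi)|\ge x)\le2e^{-x^2/(2\sigma^2)}\quad\text{for all $x>0$ and all convex $1$-Lipschitz }f.
\end{equation}
This holds for $\cN(0,\sigma^2\II_n)$. By Talagrand's inequality it also holds for independent coordinates bounded by a small multiple of $\sigma$. For $\nu\in K$ let
\[
W(\nu)=\EE h_{K_\nu(\eps^*)}(\xi),
\]
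which equals $\sigma w_\nu(\eps^*)$ for Gaussian noise. We have $0\le W\le\eps^*\EE\|\xi\|$. By \eqref{eq:conv}, $W$ is concave and $W(\nu')\le(1+\|\nu'-\nu\|/\eps^*)W(\nu)$, so it is also continuous. We may therefore define
\[
p(\mu)=\argmax_{\nu\in K}\Big[W(\nu)-\tfrac12\|\nu-\mu\|^2\Big],\qquad\Delta_\mu=\|p(\mu)-\mu\|,\qquad\Delta=\sup_{\mu\in K}\Delta_\mu .
\]
Strong concavity gives, for all $\nu\in K$,
\begin{equation}\label{eq:strong}
W(\nu)-\tfrac12\|\nu-\mu\|^2\le W(p(\mu))-\tfrac12\Delta_\mu^2-\tfrac12\|\nu-p(\mu)\|^2 .
\end{equation}
Taking $\nu=\mu$ shows that $\Delta^2\le\sup_KW<\infty$.

\begin{theorem}\label{thm:prox}
Under \eqref{eq:cc}, every $\mu\in K$ satisfies $\EE\|\hat\mu-p(\mu)\|^2\lesssim\eps^*(\eps^*+\Delta_\mu)$.
\end{theorem}

\begin{corollary}\label{cor:prox}
For Gaussian noise, every $K$ and every $\sigma$,
\[
|\eLS-\Delta|\lesssim\sqrt{\eps^*(\eps^*+\Delta)}\qquad\text{and}\qquad\eLS\asymp\eps^*+\Delta .
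\]
Thus the LSE is minimax optimal if and only if $\Delta\lesssim\eps^*$. If $\eLS/\eps^*\to\infty$, then $\eLS/\Delta\to1$.
\end{corollary}

\begin{proof}
Apply the triangle inequality in $L^2$ to Theorem \ref{thm:prox} and take the supremum over $\mu$. This gives the first claim. The others follow from it and from $\eps^*\lesssim\eLS$.
\end{proof}

\begin{remark}
Theorem 2.18 and Corollary 2.19 of \citet{PN} use the local width at a range of radii and determine $\eLS$ up to constant factors. The former also requires two noise levels and a case distinction. Corollary \ref{cor:prox} uses only the function $\nu\mapsto w_\nu(\eps^*)$.
\end{remark}

\subsection{Sharp bounds on the worst case performance of the LSE}

The next theorem improves Corollary 2.12 of \citet{PN}. Its proof is the argument behind the van Trees inequality \citep{GL}, with the law of the LSE as the prior.

\begin{theorem}\label{thm:sharp}
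For Gaussian noise, every $K$ and every $\sigma$, we have $\eLS^4\le R^*(n\sigma^2+\eLS^2)$. Consequently
\begin{equation}\label{eq:sharp}
\eLS^2\le\sigma\sqrt{2nR^*}\qquad\text{and}\qquad\eLS^2\le\sigma\sqrt{nR^*}+R^* .
\end{equation}
The constant $\sqrt2$ is optimal. The second bound is attained up to a factor $1+o(1)$ at every scale $\sigma^2\ll R^*\ll n\sigma^2$.
\end{theorem}

\begin{proof}
Fix $\mu\in K$, translate so that $\mu=0$, and let $X=\Pi_Kg$. The map $\Pi_K$ is $1$-Lipschitz and is the gradient of a convex function. Hence its Jacobian $J$ at $g$ is almost surely symmetric with eigenvalues in $[0,1]$. Put $F=\EE\langle g,X\rangle$. Gaussian integration by parts gives $F=\EE\tr J\le n$. The projection inequality $\langle g-X,X\rangle\ge0$ gives $\EE\|X\|^2\le F$.

Let $g'$ be an independent copy of $g$, and set $Y'=X+g'$ and $S=g-Jg'$. Suppose $\tilde\mu:\RR^n\to\RR^n$ is smooth and compactly supported. Integrating by parts in $g$ on the left and in $g'$ on the right,
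\[
\EE\langle g,\tilde\mu(Y')\rangle=\EE\tr\big(\nabla\tilde\mu(Y')J\big)=\EE\langle Jg',\tilde\mu(Y')\rangle .
\]
So $\EE\langle S,\tilde\mu(Y')\rangle=0$. By density this holds whenever $\EE\|\tilde\mu(Y')\|^2<\infty$, and in particular for every estimator with finite worst case risk. Also $\EE\langle S,X\rangle=F$ and $\EE\|S\|^2=n+\EE\tr J^2\le n+F$. By Cauchy--Schwarz,
\[
F^2=\big(\EE\langle S,X-\tilde\mu(Y')\rangle\big)^2\le(n+F)\,\EE\|X-\tilde\mu(Y')\|^2 .
\]
Since $X\in K$, the last expectation is at most the worst case risk of $\tilde\mu$. Therefore
\begin{equation}\label{eq:F}
F^2\le(n+F)R^*\le2nR^* .
\end{equation}
The map $x\mapsto x^2/(n+x)$ is increasing, so $\eLS^4\le R^*(n+\eLS^2)$. The bounds \eqref{eq:sharp} follow from $\eLS^2\le n$ and from solving the quadratic inequality. Sharpness is shown in Sections \ref{ex:ball} and \ref{ex:cone}.
\end{proof}

Theorem 2.11 of \citet{PN} gives the entropy bound $\eLS\lesssim\log^{3/2}(en)\,\underline\eps$, where
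\[
\underline\eps=\sup\Big\{\eps:\eps^2\le\frac{\sigma}{c^*}\sup_{\delta\le\eps}\delta\sqrt{\log\Mloc(\delta)}\Big\}.
\]
Combining Corollary \ref{cor:prox} with a local form of Dudley's bound \citep[see also][]{PZ} gives the right power of the logarithm.

\begin{corollary}\label{cor:log}
We have $\eLS\lesssim\sqrt{\log(en)}\,\underline\eps$, and the factor $\sqrt{\log(en)}$ is optimal.
\end{corollary}

\subsection{Characterization for sub-Gaussian and heavy-tailed noise}

We now drop all concentration and independence assumptions and take the worst case over the noise as well.

\begin{definition}[Noise Class]
Let $\Phi$ be a family of even convex functions $\phi:\RR^n\to[0,\infty)$ such that $\phi(\lambda y)\le\lambda^2\phi(y)$ for $\lambda\in[0,1]$. Let $\cP$ consist of all centered random vectors $\xi$ with $\EE\phi(\xi)\le1$ for every $\phi\in\Phi$. We call $\cP$ a noise class if $\sup_{\xi\in\cP}\EE\|\xi\|<\infty$.
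\end{definition}

The main examples take $\phi(y)=\psi(|\langle v,y\rangle|/\sigma)$ for all unit vectors $v$. The choice $\psi(x)=e^{x^2/4}-1$ gives the sub-Gaussian class $\SG$, which contains $\cN(0,\sigma^2\II_n)$. The choice $\psi(x)=\cosh x-1$ gives sub-exponential noise. The choice $\psi(x)=x^q$ with $q\ge2$ gives noise with $q$ bounded moments.

\begin{definition}[Deficiency]
Put $w_\cP(T)=\sup_{\xi\in\cP}\EE h_T(\xi)$. For nonempty compact convex sets $A,B$, let
\[
D_\cP(A,B)=\inf\{w_\cP(T):A\subseteq B+T\},\qquad D(A,B)=\inf\{w(T):A\subseteq B+T\},
\]
where $T$ ranges over compact sets.
\end{definition}

Talagrand's comparison inequality \citep[Corollary 8.6.3]{Ver} states that $w_\SG(T)\lesssim\sigma w(T)$. Hence $\sigma D\le D_\SG\lesssim\sigma D$. The following exact duality converts an inclusion of sets into a statement about noise.

\begin{lemma}\label{lem:dual}
For every noise class, $D_\cP(A,B)=\sup_{\xi\in\cP}\EE[h_A(\xi)-h_B(\xi)]$.
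\end{lemma}

\begin{proof}
If $A\subseteq B+T$ then $h_A-h_B\le h_T$, so the supremum is at most $D_\cP(A,B)$.

For the converse, let $a_1,\dots,a_N\in A$ be an $\eta$-net of $A$. Consider all joint laws of a vector $\xi\in\cP$ and an index $I\in\{1,\dots,N\}$. Let $\mathcal V$ be the set of resulting tuples $(v_1,\dots,v_N)$ with $v_i=\EE[\xi\mathbf 1\{I=i\}]$. This set is bounded, and it is convex because $\cP$ is closed under mixtures. For $b_1,\dots,b_N\in B$,
\[
w_\cP(\{a_i-b_i:i\le N\})=\sup_{v\in\mathcal V}\sum_i\langle v_i,a_i-b_i\rangle .
\]
The sum is affine in $b$ and in $v$. By the minimax theorem on $B^N\times\overline{\mathcal V}$, some $b\in B^N$ makes the left side equal to
\[
\sup_{v\in\mathcal V}\sum_i[\langle v_i,a_i\rangle-h_B(v_i)]\le\sup_{v\in\mathcal V}\sum_i[h_A(v_i)-h_B(v_i)].
\]
By homogeneity, the last sum is $\EE[h_A(\xi')-h_B(\xi')]$ for $\xi'=\EE[\xi\mid I]$. Jensen's inequality shows that $\xi'\in\cP$. Finally, $T=\{a_i-b_i:i\le N\}+B(0,\eta)$ satisfies $A\subseteq B+T$, and the added ball increases $w_\cP$ by at most $\eta\sup_\cP\EE\|\xi\|$. Let $\eta\to0$.
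\end{proof}

\begin{theorem}\label{thm:class}
Let $\cP$ be a noise class and let $\mu\in K$. Define
\[
\eps_{\mu,\cP}^2=\sup_{\xi\in\cP}\EE\|\Pi_K(\mu+\xi)-\mu\|^2,\qquad\rho_{\mu,\cP}=\inf_{r>0}\Big[r+\frac{D_\cP(K_\mu(2r),K_\mu(r))}{r}\Big].
\]
Then $\frac15\rho_{\mu,\cP}\le\eps_{\mu,\cP}\le3\rho_{\mu,\cP}$. Moreover, $D_\cP(K_\mu(2r),K_\mu(r))\le2r^2$ for every $r>\sqrt2\,\eps_{\mu,\cP}$.
\end{theorem}

The theorem is pointwise in $\mu$ and has no restriction on the noise level. For $\cP=\SG$ it gives the third result of the introduction. Indeed, an inclusion at radius $r$ with $w(T)\le r^2/\sigma$ gives $\eps_{\mu,\SG}\lesssim r$. Conversely, $r\mapsto h_{K_\mu(r)}$ is concave by \eqref{eq:conv}, so $D(K_\mu(2r),K_\mu(r))/r$ is non-increasing. The last assertion of the theorem then supplies such an inclusion for every $r>4\eps_{\mu,\SG}$.

Let $\eSG=\sup_{\mu\in K}\eps_{\mu,\SG}$. The minimax risk over sub-Gaussian noise is still of order $\eps^{*2}$ (see Lemma \ref{lem:select}), so optimality now means $\eSG\lesssim\eps^*$. The Lipschitz criterion of \citet{PN} extends once we replace the difference of widths $w(A)-w(B)$ by the larger quantity $D(A,B)$. Put
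\[
\Lambda(r)=\sup_{\mu,\nu\in K,\ \mu\ne\nu}\frac{D(K_\nu(r),K_\mu(r))}{\|\nu-\mu\|}.
\]

\begin{corollary}\label{cor:lip}
For every $K$ and every $\sigma$,
\[
\eSG\asymp\inf\{r\ge\eps^*:\Lambda(r)\le r/\sigma\},
\]
and $\Lambda(r)\le r/\sigma$ holds for all $r\ge6\eSG$. Thus the LSE is minimax optimal over sub-Gaussian noise if and only if the set-valued map $\mu\mapsto K_\mu(r)$ is $(r/\sigma)$-Lipschitz with respect to $D$ for all $r\gtrsim\eps^*$. In all cases $\eSG^2\lesssim\sigma\sqrt{nR^*}$.
\end{corollary}

The replacement is necessary. In Section \ref{ex:rad} the LSE is optimal for Gaussian noise, yet it loses the largest possible factor $\sqrt n$ for independent random signs.

\subsection{The cost of replacing the LSE}

An algorithm that works for every convex constraint needs a way to access $K$. We grant it the operation on which the LSE relies. A \emph{$Q$-query algorithm} is given $n$, $\sigma$, a number $k$ and the data $Y$. It may evaluate $\Pi_K$ at up to $Q$ adaptively chosen points, and it has unlimited computation and randomness. Let $\mathfrak R(n,k,Q)$ be the infimum, over such algorithms, of the largest risk over all closed convex $K\subset\RR^n$ with $R^*\le k\sigma^2$ and all $\mu\in K$. The noise is Gaussian.

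\begin{theorem}\label{thm:oracle}
For all $2\le k\le n$ and $Q\ge1$,
\[
\mathfrak R(n,k,Q)\asymp\frac{nk\sigma^2}{\min\{n,\ \sqrt{nk}+\log Q\}} .
\]
\end{theorem}

For $1\le Q\le e^{\sqrt{nk}}$ the right side is of order $\sigma^2\sqrt{nk}$, which the LSE attains with one query. When $k\ll n$, reaching the minimax order $k\sigma^2$ requires $\log Q\gtrsim n$.

\begin{remark}
The lower bound also holds with membership, gauge and support function oracles, because the proof below applies to them unchanged. Its hard instances, apart from a subspace, are centrally symmetric bodies within a factor $\sqrt2$ of an ellipsoid. So some hypothesis beyond type 2 and access to the gauge is unavoidable in results like those of \citet{Ney25}.
\end{remark}

\section{Examples}\label{sec:ex}

Most of our examples are variants of the pyramids of \citet{PN}, and one lemma handles them all. We write $x=(x_1,x')\in\RR\times\RR^{n-1}$.

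\begin{lemma}\label{lem:cone}
Let $A,B\subset\RR^{n-1}$ be compact convex subsets of $B(0,r)$, and let $K=\conv\big((\{0\}\times A)\cup(\{L\}\times B)\big)$ with $L>0$. Then $R^*\le1+r^2$. For any $\mu\in K$ and $\xi\in\RR^n$, let $\tau$ be the point of $[0,L]$ nearest to
\[
\mu_1+\xi_1+\frac{h_B(\xi')-h_A(\xi')}{L}.
\]
Then $|\hat\mu_1-\tau|\le2r$ and $\|\hat\mu'-\mu'\|\le2r$.
\end{lemma}

\subsection{Examples with optimal LSE}

\subsubsection{Euclidean ball}\label{ex:ball}

Let $K=B(0,\sqrt n)$. The estimator $Y/2$ shows that $R^*\le n/2$. The risk of the LSE at $0$ is $\EE\min\{\|g\|^2,n\}\ge n-\sqrt{2n}$. Hence $\eLS^2\ge(1-o(1))\sqrt{2nR^*}$, and the constant $\sqrt2$ in \eqref{eq:sharp} is optimal.

\subsubsection{Cylinder}

Let $K=[0,n^{1/4}]\times B(0,1)$. For $r\ge2$ we have $K_\mu(2r)\subseteq K_\mu(r)+T$, where $T$ is the segment $[-2r,2r]\times\{0\}$. Theorem \ref{thm:class} gives $\eps_{\mu,\cP}\lesssim1$, even for the class with two bounded moments. The generic choice $T=K_\mu(2r)-\mu$, which recovers the usual local width bound, only gives $\eSG\lesssim n^{1/4}$.

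\subsection{Examples with suboptimal LSE}

\subsubsection{A set that is good only for Gaussian noise}\label{ex:rad}

Let $m=n-1\ge4$ and $L=m^{1/4}$. In Lemma \ref{lem:cone} take $A=m^{-1/2}[-1,1]^m$ and $B=B(0,\kappa)$, with $\kappa$ chosen so that $w(A)=w(B)$. A standard Gaussian vector in $\RR^m$ has expected norm at least $m/\sqrt{m+1}$. Thus $\kappa\le\sqrt{2(m+1)/(\pi m)}\le0.9$, and we may take $r=1$.

For Gaussian noise, $h_A(\xi')$ and $h_B(\xi')$ have equal means and variances at most one. So $\EE(\tau-\mu_1)^2\lesssim1$ for every $\mu$. With Lemma \ref{lem:cover} this gives $\eLS\asymp\eps^*\asymp1$.

For independent random signs, which belong to $\SG$, we have $h_B(\xi')-h_A(\xi')=-(1-\kappa)\sqrt m\le-L^2/10$. At $\mu=(L,0)$ this forces $\|\hat\mu-\mu\|\ge L/10-3$. By Corollary \ref{cor:lip}, $\eSG^2\asymp\sqrt n$.

\subsubsection{Cone over a ball}\label{ex:cone}

Take $A=\{0\}$, $B=B(0,r)$ and $L^2=r\sqrt n$, where $r\to\infty$ and $r=o(\sqrt n)$. At $\mu=0$ we have $h_B(\xi')/L=L\|\xi'\|/\sqrt n$, so $\tau/L\to1$ in probability. Since $r=o(L)$,
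\[
\eLS^2\ge(1-o(1))\,r\sqrt n\ge(1-o(1))\sqrt{nR^*}.
\]
Together with \eqref{eq:sharp}, this shows that $R^*\sim r^2$ and $\eLS^2\sim\sqrt{nR^*}$.

\subsubsection{Cone over a product of balls}\label{ex:prod}

Let $n-1=\sum_{j=1}^J2^j$. Take $A=\{0\}$ and $L=\sqrt J$. Let $B$ be the product, over $1\le j\le J$, of centered balls of dimension $2^j$ and radius $2^{-j/2}$. Then $B\subseteq B(0,1)$ and $w(B)\ge J/\sqrt2$. At $\mu=0$ we have $\tau\ge L/2$ with probability tending to one, so $\eLS\gtrsim\sqrt{\log n}$.

To cover $B$ at a scale $\delta\le1$, put $j_0=\lceil\log_2\delta^{-2}\rceil$. Discard the blocks $j>j_0$, and cover each block $j\le j_0$ at scale $\delta2^{(j-j_0)/2}$. The total error is at most $2\delta$. The logarithm of the number of balls is at most $\sum_{j\le j_0}2^j\log(1+2^{1+j_0-j})\lesssim\delta^{-2}$. Since $K\subseteq[0,L]\times B$, we get $\log\Mloc(\delta)\lesssim1+\delta^{-2}$ for all $\delta>0$. Hence $\underline\eps\lesssim1$, and Corollary \ref{cor:log} is sharp.

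\section{Discussion}

We have characterized the worst case risk of the LSE for Gaussian noise and for general noise classes. We have also found the optimal constant in its comparison with the minimax risk, and the order of the best risk for each projection budget.

Three questions are not settled here. We do not determine the largest value of $\eLS^2/(n\sigma^2)$ at each intermediate value of $R^*/(n\sigma^2)$. For a single sub-Gaussian law that violates \eqref{eq:cc}, Theorem \ref{thm:class} gives only an upper bound. Finally, Theorem \ref{thm:oracle} concerns oracle access and says nothing about algorithms that use an explicit description of $K$.

\begin{thebibliography}{99}
\bibitem[Aolaritei et~al.(2025)]{AJPU} L.~Aolaritei, M.~I. Jordan, R.~Pathak and A.~Ulichney. Revisiting mean estimation over $\ell_p$ balls: Is the MLE optimal? Preprint, 2025.
\bibitem[Ball(1997)]{Bal} K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, Cambridge University Press, 1997.
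\bibitem[Brieden et~al.(2001)]{BGK} A.~Brieden, P.~Gritzmann, R.~Kannan, V.~Klee, L.~Lov\'asz and M.~Simonovits. Deterministic and randomized polynomial-time approximation of radii. \emph{Mathematika}, 48, 2001.
\bibitem[Chatterjee(2014)]{Cha} S.~Chatterjee. A new perspective on least squares under convex constraint. \emph{Ann. Statist.}, 42:2340--2381, 2014.
\bibitem[Gill and Levit(1995)]{GL} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79, 1995.
\bibitem[Kur et~al.(2023)]{KPR} G.~Kur, E.~Putterman and A.~Rakhlin. On the variance, admissibility, and stability of empirical risk minimization. \emph{NeurIPS}, 2023.
\bibitem[Neykov(2022)]{Ney} M.~Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. arXiv:2201.07329, 2022.
\bibitem[Neykov(2025)]{Ney25} M.~Neykov. Polynomial-time near-optimal estimation over certain type-2 convex bodies. arXiv:2512.22714, 2025.
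\bibitem[Neykov(2026)]{Ney26} M.~Neykov. Fast near-optimal estimation over symmetric norm balls. arXiv:2606.01554, 2026.
\bibitem[Pathak(2026)]{Pat} R.~Pathak. On the metric projection onto a convex set: reverse H\"older inequalities and upper bounds. arXiv:2607.05117, 2026.
\bibitem[Pathak and Zhivotovskiy(2026)]{PZ} R.~Pathak and N.~Zhivotovskiy. Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714, 2026.
\bibitem[Prasadan and Neykov(2024)]{PN} A.~Prasadan and M.~Neykov. Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911, 2024.
\bibitem[Shang(2026)]{Sha} Z.~Shang. On the instance-specific sharp rates for constrained least squares estimators in the sequence model. arXiv:2611.11959, 2026.
\bibitem[van Handel(2025)]{vH} R.~van Handel. On the subgaussian comparison theorem. Preprint, 2025.
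\bibitem[Vershynin(2018)]{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[Zhang(2013)]{Zha} L.~Zhang. Nearly optimal minimax estimator for high-dimensional sparse linear regression. \emph{Ann. Statist.}, 41, 2013.
\end{thebibliography}

\appendix

\section{An algorithm that trades projections for risk}\label{app:alg}

The algorithm builds a packing of the relevant part of $K$ by simulating the LSE at a lower noise level. It then selects a point of the packing. The selection step is standard \citep[see][for example]{PZ}, and we include a proof.

\begin{lemma}\label{lem:select}
Suppose $\PP(\langle v,\xi\rangle\ge x)\le2e^{-x^2/4}$ for all unit vectors $v$ and all $x>0$. Let $\rho\ge\max\{4\eps^*,1\}$, and let $S\subset K$ be a $\rho$-packing with a point $x_0$ within $3\rho$ of $\mu\in K$. Then a point $\tilde\mu$ of $S$ nearest to $\mu+\xi$ satisfies $\EE\|\tilde\mu-\mu\|^2\lesssim\rho^2$.
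\end{lemma}

\begin{proof}
Let $x\in S$ with $\ell=\|x-\mu\|\ge8\rho$. If $\tilde\mu=x$, then $2\langle\xi,x-x_0\rangle\ge3\ell^2/4$, while $\|x-x_0\|\le3\ell/2$. This has probability at most $2e^{-\ell^2/64}$. Apply Lemma \ref{lem:cover} with radius $\rho/2$. For $j\ge3$, the number of $x\in S$ with $2^j\rho\le\|x-\mu\|<2^{j+1}\rho$ is at most $e^{(j+2)\eps^{*2}}\le e^{4^j\rho^2/128}$. So the risk is at most $64\rho^2+2\sum_{j\ge3}4^{j+1}\rho^2e^{-4^j\rho^2/128}\lesssim\rho^2$.
\end{proof}

With a maximal packing of $K$ and the last part of Lemma \ref{lem:cover}, this also shows that the minimax risk over $\SG$ is $O(\eps^{*2})$.

Now suppose $R^*\le k$, so that $\eps^{*2}\lesssim k$. Let $C_0$ be a large absolute constant. For a parameter $m$ with $C_0\sqrt{nk}\le m\le n$, put $\rho^2=C_0^2nk/m$. Then $\max\{4\eps^*,\sqrt k\}\le\rho\le\sqrt m$ and $\rho^2\ge8nk/m$.

\medskip\noindent\textbf{Algorithm.}
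\begin{enumerate}
\item Draw $\eta\sim\cN(0,\II_n)$ and set $Y_1=Y+\eta$ and $Y_2=Y-\eta$. Let $c_0=\Pi_KY_1$ and $S=\{c_0\}$.
\item While $S$ contains an unexplored point $c$, explore it by repeating the following $N=\lceil e^{10m}\rceil$ times. Draw a fresh $g$ and compute $x=\Pi_K(c+\rho g/\sqrt m)$. Add $x$ to $S$ if $\|x-c_0\|\le8\sqrt n$ and $x$ is more than $\rho$ away from every point of $S$.
\item Return a point of $S$ nearest to $Y_2$.
\end{enumerate}

\begin{lemma}\label{lem:alg}
The algorithm makes at most $e^{C_1m}$ queries, for an absolute constant $C_1$, and has risk $O(nk/m)$.
\end{lemma}

\begin{proof}
The set $S$ is a $\rho$-packing of $K_{c_0}(8\sqrt n)$. By Lemma \ref{lem:cover}, $|S|\le M$ for a deterministic $M$ with $\log M\lesssim k\log(32\sqrt{n/k})\lesssim\sqrt{nk}\le m$. The number of queries is at most $1+MN\le e^{C_1m}$.

For $c\in S$, let $\nu_c$ be the point of the segment $[c,\mu]$ at distance $\min\{3\rho,\|c-\mu\|\}$ from $c$. Call the exploration of $c$ successful if it produces some $x$ with $\|x-\nu_c\|\le\rho$. Condition on the past at the start of this exploration, and let $t=\rho/\sqrt m\le1$. The minimax risk is non-decreasing in the noise level, since noise can be added to the data. So Theorem \ref{thm:sharp} at noise level $t$ gives
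\[
\EE\|\Pi_K(\nu_c+tg)-\nu_c\|^2\le t\sqrt{2nk}\le\rho^2/2 .
\]
Thus the set $\{z:\|\Pi_Kz-\nu_c\|\le\rho\}$ has probability at least $1/2$ under $\cN(\nu_c,t^2\II_n)$. The likelihood ratio of this law to $\cN(c,t^2\II_n)$ has second moment $e^{\|\nu_c-c\|^2/t^2}\le e^{9m}$ under the latter. By Cauchy--Schwarz, each draw succeeds with probability at least $e^{-9m}/4$. The probability that some exploration fails is therefore at most $M\exp(-e^m/4)\lesssim n^{-2}$, because $m\ge\sqrt n$.

Let $G$ be the event that all explorations succeed and $\|c_0-\mu\|\le4\sqrt n$. Since $\|c_0-\mu\|\le\|Y_1-\mu\|$ and $Y_1\sim\cN(\mu,2\II_n)$, we have $\PP(G^c)\lesssim n^{-2}$. The error never exceeds $8\sqrt n+\|Y_1-\mu\|$. By Cauchy--Schwarz, $G^c$ contributes $O(1)$ to the risk.

On $G$, let $c$ be a point of the final $S$ nearest to $\mu$, and suppose that $\|c-\mu\|>3\rho$. Exploring $c$ produced an $x$ with $\|x-\mu\|\le\|c-\mu\|-2\rho$. Then $\|x-c_0\|\le2\|c_0-\mu\|\le8\sqrt n$, so $x$ lies within $\rho$ of a point of $S$. That point is closer to $\mu$ than $c$ is, a contradiction. Hence $\|c-\mu\|\le3\rho$. Finally, $Y_2\sim\cN(\mu,2\II_n)$ is independent of $S$ and $G$. Lemma \ref{lem:select} shows that $G$ contributes $O(\rho^2)$.
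\end{proof}

\section{Proofs for Section \ref{sec:intro}}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
If $\eps^*<t'\le t$, then $\log\Mloc(t)\le\log\Mloc(t')<t'^2$. Hence $\log\Mloc(t)\le\eps^{*2}$ for all $t>\eps^*$. A maximal packing is a cover, so each $K_\nu(t)$ is covered by $\Mloc(t)$ balls of radius $t/2$ centered in $K$. Apply this with $t=R,R/2,\dots$ for as long as $t>s$. If $d>\eps^*$, then two points of $K$ at a distance $t>\eps^*$ show that $\Mloc(t)\ge2$.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\subsection{Proofs of Theorem \ref{thm:prox} and Corollary \ref{cor:log}}

\begin{proof}[Proof of Theorem \ref{thm:prox}]
Write $s=\eps^*$, $p=p(\mu)$ and $\delta=\Delta_\mu$. The claim is trivial if $d\le s$, so by Lemma \ref{lem:cover} we may assume $s^2\ge\log2$. The LSE maximizes the concave function $Z(x)=\langle\xi,x-p\rangle-\|x-\mu\|^2/2$ over $K$. For $\nu\in K$, put
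\[
H_\nu=\max_{x\in K_\nu(s)}\langle\xi,x-p\rangle-W(\nu).
\]
This variable is centered. As a function of $\xi$ it is convex and $(\|\nu-p\|+s)$-Lipschitz.

Let $R\ge C\sqrt{s(s+\delta)}$, where $C$ is a large absolute constant. Cover $K_p(R)$ by balls of radius $s$ as in Lemma \ref{lem:cover}. Their number $N$ satisfies $\log N\le s^2\lceil\log_2(R/s)\rceil\le R^2/1024$.

Suppose that $\|\hat\mu-p\|>R$. The point $x_0\in K_p(s)$ that attains the maximum in $H_p$ satisfies
\[
Z(x_0)\ge H_p+W(p)-(\delta+s)^2/2 .
\]
By concavity, some $x$ on the segment $[x_0,\hat\mu]$ has $\|x-p\|=R$ and $Z(x)\ge Z(x_0)$. This $x$ lies in $K_\nu(s)$ for a center $\nu$ of the cover, and $R-s\le\|\nu-p\|\le R+s$. Since $\|x-\mu\|^2\ge\|\nu-\mu\|^2-2s\|\nu-\mu\|$,
\[
Z(x)\le H_\nu+W(\nu)-\|\nu-\mu\|^2/2+s(R+s+\delta).
\]
Combining the two displays with \eqref{eq:strong},
\[
H_\nu-H_p\ge\frac{(R-s)^2}{2}-s(R+s+\delta)-s\delta-\frac{s^2}2=\frac{R^2}2-2sR-s^2-2s\delta\ge\frac{R^2}4 .
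\]
So $|H_\nu|\ge R^2/8$ or $|H_p|\ge R^2/8$. Both variables are $2R$-Lipschitz in $\xi$. By \eqref{eq:cc} and a union bound,
\[
\PP(\|\hat\mu-p\|>R)\le2(N+1)e^{-R^2/512}\le4e^{-R^2/1024}.
\]
Integrating gives $\EE\|\hat\mu-p\|^2\le C^2s(s+\delta)+4096\lesssim s(s+\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $s=\eps^*$ and $V=\sup_{\delta\le s}\delta\sqrt{\log\Mloc(\delta)}$. For $\delta<s$, monotonicity gives $\log\Mloc(\delta)\ge s^2>0$, and hence also $\Mloc(\delta)\ge2$. Therefore $V\gtrsim s^2+s$ and $\underline\eps\ge s/c^*$.

Given $\delta\le s$, put $\eps^2=\delta\sqrt{\log\Mloc(\delta)}/c^*$. If $\eps\ge\delta$, then $\eps\le\underline\eps$ by definition. Otherwise $\eps<s\le c^*\underline\eps$. Thus $V\lesssim\underline\eps^2$.

Iterating maximal packings covers $K_\nu(s)$ by $N_j$ balls of radius $2^{-j}s$, where
\[
\log N_j\le\sum_{0\le i<j}\log\Mloc(2^{-i}s)\le4^jV^2/s^2 .
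\]
Chaining down to level $J=\lceil\log_2(en)\rceil$ gives
\[
w_\nu(s)\lesssim\sum_{j=1}^J2^{-j}s\sqrt{\log N_j}+2^{-J}s\sqrt n\lesssim JV .
\]
Since $\Delta^2\le\sup_\nu w_\nu(s)$, Corollary \ref{cor:prox} yields $\eLS^2\lesssim s^2+JV\lesssim J\underline\eps^2$. Optimality is shown in Section \ref{ex:prod}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:class} and Corollary \ref{cor:lip}}

Fix $\mu\in K$. Put $t(y)=\|\Pi_K(\mu+y)-\mu\|$ and $u_r=h_{K_\mu(2r)}-h_{K_\mu(r)}\ge0$. The first lemma is a form of the deterministic identity of \citet{Cha}.

\begin{lemma}\label{lem:det}
If $t(y)\ge2r$, then $u_r(y)\ge r\,t(y)$. If $t(y)\le r$, then $u_r(y)\le r^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:conv}, $\varphi(a)=h_{K_\mu(a)}(y)-\langle y,\mu\rangle$ is concave on $[0,\infty)$. We have
\[
\varphi(a)-a^2/2\le\max_{x\in K}\big[\langle y,x-\mu\rangle-\|x-\mu\|^2/2\big],
\]
with equality at $a=t(y)$. So the right derivative of $\varphi$ at $t(y)$ is at most $t(y)$. If $t(y)>0$, the left derivative is at least $t(y)$. Compare these with the slope $u_r(y)/r$ of $\varphi$ on $[r,2r]$.
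\end{proof}

The second lemma substitutes for concentration. It shows that the noise can be modified, within its class, so that a large second moment becomes a typical value.

\begin{lemma}\label{lem:bias}
Let $u\ge0$ be continuous and positively homogeneous. If $\xi\in\cP$, $a>0$ and $\EE u(\xi)^2>2a^2$, then some $\xi'\in\cP$ satisfies $\PP(u(\xi')=a)\ge1/2$.
\end{lemma}

\begin{proof}
Let $U=u(\xi)/a$. Then $\EE[U^2;U\ge1]>1$, so $z=\EE[U^2;1\le U\le b]\ge1$ for some finite $b$. Define the law of a vector $\zeta$ by
\[
\EE f(\zeta)=z^{-1}\EE[U^2f(\xi/U);1\le U\le b].
\]
Then $\zeta$ is integrable and $u(\zeta)=a$ almost surely. For $\phi\in\Phi$, we have $U^2\phi(\xi/U)\le\phi(\xi)$ when $U\ge1$, so $\EE\phi(\zeta)\le1$. Let $\xi'$ be $\zeta$ times an independent random sign. It is centered, and it lies in $\cP$ because each $\phi$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
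Fix $r>0$ and let $D_r=D_\cP(K_\mu(2r),K_\mu(r))$. By Lemma \ref{lem:dual}, $D_r=\sup_{\xi\in\cP}\EE u_r(\xi)$.

\textsc{Upper bound.} If $\xi\in\cP$ and $\EE u_r(\xi)^2>2a^2$, then Lemma \ref{lem:bias} gives $D_r\ge a/2$. Hence $\EE u_r(\xi)^2\le8D_r^2$ for all $\xi\in\cP$. By Lemma \ref{lem:det}, $t(\xi)\le\max\{2r,u_r(\xi)/r\}$. So $\eps_{\mu,\cP}^2\le4r^2+8D_r^2/r^2\le9(r+D_r/r)^2$. Take the infimum over $r$.

\textsc{Lower bound.} Suppose $D_r>2r^2$. Then some $\xi\in\cP$ has $\EE u_r(\xi)^2>4r^4$. Lemma \ref{lem:bias} with $a=1.4r^2$ gives $\xi'\in\cP$ such that $u_r(\xi')>r^2$ with probability at least $1/2$. On this event $t(\xi')>r$ by Lemma \ref{lem:det}, so $\eps_{\mu,\cP}^2\ge r^2/2$. Thus $D_r\le2r^2$ whenever $r>\sqrt2\,\eps_{\mu,\cP}$. It follows that $\rho_{\mu,\cP}\le3\sqrt2\,\eps_{\mu,\cP}\le5\eps_{\mu,\cP}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lip}]
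Suppose first that $r\ge\eps^*$ and $\Lambda(r)\le r$, and fix $\mu\in K$. By Lemma \ref{lem:cover}, $K_\mu(2r)$ is covered by $N\le e^{r^2}$ sets $K_{\nu_i}(r)$ with $\|\nu_i-\mu\|\le3r$. Choose $T_i$ such that $K_{\nu_i}(r)\subseteq K_\mu(r)+T_i$ and $w(T_i)\le4r^2$. Intersecting $T_i$ with $B(0,5r)$ preserves both properties, and makes $h_{T_i}$ a $5r$-Lipschitz function. Let $T=\bigcup_iT_i$. Then $K_\mu(2r)\subseteq K_\mu(r)+T$, and Gaussian concentration gives
\[
w(T)\le4r^2+5r\sqrt{2\log N}\lesssim r^2 .
\]
By Theorem \ref{thm:class}, $\eSG\lesssim r$.

Conversely, let $a=2\eSG$, which is finite because $\|\hat\mu-\mu\|\le\|\xi\|$. For each $\mu$, Theorem \ref{thm:class} provides a compact $T$ with $u_a\le h_T$ and $w(T)\le3a^2$. For $r\ge2a$ and $b>0$, concavity in the radius gives
\[
h_{K_\mu(r+b)}-h_{K_\mu(r)}\le(b/a)\,u_a\le(b/a)\,h_T .
\]
Equivalently, $K_\mu(r+b)\subseteq K_\mu(r)+(b/a)\conv T$. Since $K_\nu(r)\subseteq K_\mu(r+\|\nu-\mu\|)$, we get $\Lambda(r)\le3a$. So $\Lambda(r)\le r$ for all $r\ge6\eSG$. Together with $\eps^*\lesssim\eLS\le\eSG$, this proves the formula for $\eSG$.

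For the last claim, use the notation $F$ from the proof of Theorem \ref{thm:sharp}. The display in the proof of Lemma \ref{lem:det}, with $a=2r$ and $y=g$, gives $w_\mu(2r)\le F+2r^2$. By \eqref{eq:F}, $F\le\sqrt{2nR^*}$. Apply Theorem \ref{thm:class} with $T=K_\mu(2r)-\mu$ and $r^2=\sqrt{2nR^*}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:oracle}}

\textsc{Upper bound.} Let $m=\min\{n,C_1^{-1}\log Q\}$. If $m\ge C_0\sqrt{nk}$, then $m\asymp\min\{n,\sqrt{nk}+\log Q\}$ and Lemma \ref{lem:alg} applies. Otherwise $\min\{n,\sqrt{nk}+\log Q\}\lesssim\sqrt{nk}$. In that case the LSE suffices, since its risk is at most $\sqrt{2nk}$ by Theorem \ref{thm:sharp}.

\medskip\noindent
\textsc{Lower bound.} A subspace of dimension $\lfloor k\rfloor$ shows that $\mathfrak R\ge\lfloor k\rfloor$. Put $r^2=k-1$ and
\[
L^2=\min\Big\{\frac{r\sqrt n}2,\ \frac{nr^2}{4\log(8(Q+1))}\Big\}\gtrsim\frac{nk}{\sqrt{nk}+\log Q}.
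\]
It remains to show that $\mathfrak R\gtrsim L^2$. This is already known if $L<2r$, so assume $L\ge2r$.

For a unit vector $u$, let $K^u=\conv(B(0,r)\cup\{\pm Lu\})$. The estimator $\langle u,Y\rangle u$ shows that $K^u$ has minimax risk at most $1+r^2=k$. Call a point $z$ \emph{blind} if $L|\langle u,z\rangle|\le r\|z\|$. At a blind point, the projections onto $K^u$ and onto $B(0,r)$ agree. This is clear if $\|z\|\le r$. Otherwise $h_{K^u}(z)=r\|z\|$, so $z$ is an outer normal to $K^u$ at $rz/\|z\|$.

Fix an algorithm. Let $z_1,\dots,z_Q$ be its queries, and $z_{Q+1}$ its output, when the queries are answered by projecting onto $B(0,r)$. These points are functions of $Y$ and of the internal randomness alone. Draw $u$ uniformly from the sphere, and let $E$ be the event that some $z_j$ is not blind. Under $\PP_0$ let $Y=g$, and under $\PP_1$ let $Y=Lu+g$, with $g$ independent of $u$.

We use the cap bound $\PP(\langle u,v\rangle>a)\le e^{-na^2/2}$, valid for a fixed unit vector $v$ and $0\le a<1$ \citep[Lemma 2.2]{Bal}. It gives $\PP_0(E)\le2(Q+1)e^{-nr^2/(2L^2)}$. The likelihood ratio $d\PP_1/d\PP_0=\exp(L\langle u,Y\rangle-L^2/2)$ has second moment $e^{L^2}$ under $\PP_0$. By the choice of $L$, both $L^2$ and $\log(8(Q+1))$ are at most $nr^2/(4L^2)$. Hence
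\[
\PP_1(E)^2\le2(Q+1)\exp\Big(L^2-\frac{nr^2}{2L^2}\Big)\le\frac14 .
\]
Outside $E$, induction on the queries shows that the algorithm behaves identically on $K^u$ and on $B(0,r)$. Its output $z=z_{Q+1}$ then satisfies $|\langle u,z\rangle|\le\|z\|/2$, and so $\|z-Lu\|^2\ge3L^2/4$. Therefore, for some $u$, the risk on $K^u$ at $\mu=Lu$ is at least $3L^2/8$. \qed

\section{Proofs for Section \ref{sec:ex}}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Every $x\in K$ has $\|x'\|\le r$. So the estimator $(Y_1,0)$ has risk at most $1+r^2$, and $\|\hat\mu'-\mu'\|\le2r$. The section of $K$ at $x_1=t$ is $(1-t/L)A+(t/L)B$. Hence the maximum of $\langle\xi,x\rangle-\|x-\mu\|^2/2$ over this section lies between $f(t)-2r^2$ and $f(t)$, where
\[
f(t)=\xi_1t-\tfrac12(t-\mu_1)^2+(1-t/L)h_A(\xi')+(t/L)h_B(\xi').
\]
The function $f$ is $1$-strongly concave, and $\tau$ maximizes it over $[0,L]$. Thus $\frac12(\hat\mu_1-\tau)^2\le f(\tau)-f(\hat\mu_1)\le2r^2$.
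\end{proof}

\end{document}
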